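\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{principle}{Principle}

\newcommand{\Der}{\mathrm{Der}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\smallest}{\mathsf{smallest}}
\newcommand{\Spine}{\mathsf{Spine}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\rup}{\mathsf{up}}
\newcommand{\rdown}{\mathsf{down}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\eps}{\varepsilon}

\title{Optimal $k$-best algorithms for dynamic programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

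\begin{abstract}
We show that the $k$ best solutions of any dynamic program made of $m$ binary minimizations and additions can be found in time $O(m+k)$. Eppstein proved this in 1994 for dynamic programs that are shortest path problems. When solutions are trees, as in parsing or in optimization over tree decompositions, no constant bound per solution was known. Our main result is a persistent data structure for weighted sets that supports union and product in constant time and returns the $k$ lightest members of any set in time $O(k)$. Each member can then be printed in time linear in its length. The members can also be listed in sorted order, with an additional delay of $O(\log\min(i,m))$ for the $i$-th one. All bounds are deterministic and worst-case. We extend the result to recursive grammars with nonnegative weights. As applications, we obtain $k$-best parsing in time $O(|G|\,n^3+k)$, and $k$-best MSO optimization on graphs of bounded treewidth in time $O(n+k)$, which improves the $O(n+k\log n)$ bound of Eppstein and Kurz.
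\end{abstract}

\section{Introduction}

Dynamic programming is one of the basic methods of combinatorial optimization. It finds one optimal solution, and this is often not enough. The objective may only approximate what the user wants, or the solution may have to pass a test that the recurrence does not express. The usual remedy is to compute the \emph{$k$ best} solutions and choose among them afterwards. This task has been studied since the 1950s~\cite{HP59}; see~\cite{Epp15} for a survey. Its cost has two parts: the time to solve the original problem, and the time spent on each further solution.

For shortest paths, the second part is as small as it can be. Eppstein~\cite{Epp98} finds the $k$ shortest paths in an acyclic graph with $m$ edges in time $O(m+k)$. In a graph with cycles, $n$ vertices and nonnegative weights, he finds the $k$ shortest walks in time $O(m+n\log n+k)$. Each path is returned as a constant-size record from which it can be printed. This covers the dynamic programs in which a solution extends a solution of \emph{one} subproblem, such as knapsack and sequence alignment.

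Many dynamic programs, however, combine solutions of \emph{two} subproblems. Examples are context-free parsing, polygon triangulation, optimal search trees, and algorithms on tree decompositions. Their solutions are trees, and the known bounds are weaker. For a general program of size $m$, the algorithm of Huang and Chiang~\cite{HC05} takes time $O(m+d\,k\log k)$, where $d$ bounds the size of a solution tree. For problems definable in monadic second-order logic (MSO) on graphs of bounded treewidth, Eppstein and Kurz~\cite{EK17} balance the decomposition and obtain $O(n+k\log n)$. To our knowledge it has remained open, even in this special case, whether constant time per solution is possible beyond paths.

Without weights, trees are no harder than paths. Amarilli, Jachiet, Mu\~noz and Riveros~\cite{AJMR22} enumerate the outputs of an unambiguous grammar by running an ordinary parser whose table cells hold \emph{enumerable sets}. These are persistent representations of sets of partial solutions, with constant-time union and product. Each operation does a little local restructuring, which ensures that the next solution is always close at hand. The dynamic program thus keeps its running time, and all the work of enumeration is done by a data structure that is independent of the problem.

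In this paper we use that idea to settle the $k$-best problem. We construct enumerable sets that know the weights of their members, and obtain Eppstein's bounds for all dynamic programs over $(\min,+)$.

\paragraph{Contributions}
We model dynamic programs as circuits of unions and products (Section~\ref{sec:model}). The first contribution is a tool, the \emph{selectable stack} (Section~\ref{sec:tools}). It is a fully persistent stack in which a push takes constant time and the $j$ smallest keys of any version are found in time $O(j)$.

The second contribution is the main result (Section~\ref{sec:acyclic}). We spend constant time on each gate of an acyclic circuit, after which the $k$ best solutions of any gate can be found in time $O(k)$. Solutions can also be listed by increasing weight. The delay for the $i$-th one is then linear in its output, plus $O(\log\min(i,m))$, and this logarithm cannot be avoided. The key step is a local rewriting of the circuit, guided by second-best solutions. After the rewriting, the ways of deviating from a solution are the cells of just two stacks.

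The third contribution removes acyclicity (Section~\ref{sec:cyclic}). For a grammar or hypergraph of size $m$ with $n$ nonterminals and nonnegative weights, we find the $k$ best derivations in time $O(m+n\log n+k)$. Eppstein's theorem is the case of right-linear grammars.

Last, we give applications (Section~\ref{sec:apps}). The $k$ best parses of a string can be found in time $O(|G|\,n^3+k)$, and the $k$ best triangulations of a polygon in time $O(n^3+k)$. On graphs of bounded treewidth, every MSO optimization problem has an $O(n+k)$ algorithm. This includes the $k$ shortest simple paths.

\paragraph{Related work}
Enumerable sets as used in~\cite{AJMR22} go back to~\cite{ABJM17,MR22}. We keep their interface and their output-linear guarantee, but need a different implementation. From the work on paths we take the description of a solution by its detours~\cite{HP59}, and Eppstein's plan of arranging solutions in a heap and applying Frederickson's selection algorithm~\cite{Fre93}. Eppstein builds heaps for all root paths of a \emph{given} tree in linear time. Our stacks play that role for a tree that grows during the search. Second-best solutions guide the partitioning method of Gabow~\cite{Gab77}, and are computed bottom-up in~\cite{EK17}, where each further solution requires an update along a path of the decomposition. We use them only once, to orient the gates.

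Other algorithms for $k$ best trees include~\cite{AH89,JM00,BGSV10}. In database theory, sorted output is known as \emph{ranked enumeration}. For MSO on words, Bourhis et al.~\cite{BGJR21} list an output $s$ with delay $O(|s|\log n)$. Gawrychowski, Manea and Schmid~\cite{GMS24} improve this to $O(|s|+\log\min(i,n))$ by a reduction to shortest paths. They also remove the logarithm, with high probability, when all weights come from a fixed transducer. Related algorithms for paths and joins are given in~\cite{TGR22}. For circuits and for MSO on trees, Amarilli, Bourhis, Capelli and Monet~\cite{ABCM24} obtain delay $O(\log i)$ when solutions have constant size, which excludes free set variables. Our bounds hold for solutions of any size. On the other hand, \cite{HC05,BGSV10,TGR22,ABCM24} allow ranking functions more general than the sums considered here.

\section{Circuits and Grammars}\label{sec:model}

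\paragraph{Weighted circuits}
Fix a set $\Omega$ of output letters. A \emph{circuit} is a finite set of \emph{gates}, and its size $m$ is their number. A \emph{leaf} gate has a real weight and a label in $\Omega\cup\{\eps\}$. Every other gate is a \emph{union} or a \emph{product}, and has a left and a right input. The two inputs may be the same gate, in which case we still regard them as two inputs. Circuits may have cycles unless we say otherwise.

The set $\Der(g)$ of \emph{derivations} of a gate $g$ is a set of finite trees, defined inductively. A leaf has one derivation. A derivation of a union consists of a choice of one input and a derivation of that input. A derivation of a product consists of a derivation of each input. The \emph{weight} of a derivation $D$ is the sum of the weights of its leaves, counted with multiplicity. Its \emph{output} $\out(D)\in\Omega^*$ is the concatenation of their labels from left to right. The output can be much smaller than $D$.

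If we read unions as $\min$ and products as $+$, an acyclic circuit is a dynamic program, and its derivations are the solutions over which the program optimizes. Distinct derivations count as distinct solutions, even if their outputs agree. In our applications they never do.

\paragraph{Weighted grammars}
A \emph{weighted grammar} is a context-free grammar over $\Omega$ with a real weight on each rule. Its size is the total length of its rules, left-hand sides included. The weight of a parse tree is the sum of the weights of its rules, and its output is the string that it derives. Weighted hypergraphs and AND/OR graphs are other notations for the same object. A grammar translates into a circuit of linear size: a rule becomes the product of its right-hand symbols and of an $\eps$-leaf carrying its weight, and a nonterminal becomes the union of its rules.

\paragraph{Problem statement}
A \emph{handle} for a derivation $D$ is a constant-size record that contains the weight of $D$ and from which $\out(D)$ can be printed in time $O(1+|\out(D)|)$. By \emph{the $k$ lightest} elements of a set we mean any $k$ distinct elements such that no other element is lighter than one of them, or the whole set if it has fewer than $k$ elements. The \emph{$k$-best problem} is the following:
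\begin{center}
\framebox{\begin{tabular}{rl}
\textbf{Input:} & A circuit, one of its gates $g$, and an integer $k\ge1$\\
\textbf{Output:} & Handles for the $k$ lightest derivations of $g$, in any order
\end{tabular}}
\end{center}
In \emph{ranked enumeration}, no $k$ is given. We print outputs of derivations one by one so that, for every $i$, the first $i$ derivations are the $i$ lightest. The \emph{delay} of an output is the time from the end of the previous output, or of the preprocessing, to the end of this one.

We use a unit-cost RAM whose words can hold an output letter or an address of the memory in use. Weights are only added, subtracted and compared, at unit cost, so any totally ordered abelian group may replace the reals. Our algorithms are deterministic, and all bounds hold in the worst case. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

\section{Selectable Stacks and Trees}\label{sec:tools}

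This section provides the selection tools for our algorithm. We recall selection in heaps of bounded degree, introduce selectable stacks, and then pass to heaps of unbounded degree. The proofs are in Appendix~\ref{apx:tools}.

\paragraph{Heap selection}
A rooted tree with weighted nodes is \emph{heap-ordered} if no node is lighter than its parent. The tree may be infinite, and is accessed from its root by \emph{expanding} known nodes, that is, by asking for their children.

\begin{theorem}[\cite{Fre93,KKZZ19}]\label{thm:fred}
The $k$ lightest nodes of a heap-ordered tree of bounded degree can be found with $O(k)$ expansions and $O(k)$ additional time.
\end{theorem}

We also use linear-time selection in a list~\cite{BFPRT73}, and leftist heaps. These are heap-ordered binary trees, and two of them with $N$ nodes in total can be merged in time $O(\log N)$ without modifying either~\cite{Oka98}.

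\paragraph{Selectable stacks}
A stack is a linked list of \emph{cells}, each with an item and a real key. We identify a stack with its top cell, so the stack beneath any cell is available in constant time. The cells of a stack are ordered by key, with ties broken by their distance from the bottom.

\begin{lemma}\label{lem:stack}
Stacks can be implemented with the following operations:
\begin{itemize}
\item $\push(P,x,c)$ returns in time $O(1)$ a new stack, made of $P$ and a top cell with item $x$ and key $c$. All earlier stacks remain available for both operations.
\item $\smallest(P,j)$ returns in time $O(j)$ the $\min(j,|P|)$ smallest cells of $P$, unsorted.
\end{itemize}
\end{lemma}

The idea is to record, at every depth divisible by $4^t$, a heap of the last $4^t$ cells and a list of the $2^t$ smallest cells so far. This record costs $O(2^t)$, and $\sum_t 2^t/4^t$ converges. A query reads one such list and $O(t)$ heaps. Since the same stack may be extended many times, we cannot simply amortize, and the records are instead computed in the background of later pushes.

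\paragraph{Selectable trees}
A heap-ordered tree is \emph{selectable} if it satisfies two conditions. First, each node has finitely many children, and they carry a total order that refines the order by weight and can be tested in constant time. Second, given a node and $j\ge1$, we can build its first $j$ children (all of them if there are fewer) in time $O(j)$, unsorted. Such trees are as good as trees of bounded degree:

\begin{lemma}\label{lem:select}
The $k$ lightest nodes of a selectable tree can be found in time $O(k)$.
\end{lemma}

For sorted output, we use the fact that our trees have few distinct edge weights.

\begin{lemma}\label{lem:sorted}
Suppose we are given a selectable tree and a bound $q\ge1$ on the number of distinct weight differences between a node and its parent. Then we can list nodes so that the first $i$ are always the $i$ lightest, with delay $O(\log\min(i,q))$ for the $i$-th node.
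\end{lemma}

\section{Acyclic Circuits}\label{sec:acyclic}

We now solve the $k$-best problem for acyclic circuits. We first rewrite the circuit as a grammar of a special form. We then arrange the parse trees of this grammar in a selectable tree, and equip its nodes with handles. This leads to the main result (Theorem~\ref{thm:main}), which we follow with matching lower bounds.

\paragraph{Spine normal form}
In a graph, the places where one can leave a shortest path form a list, and the lists of different vertices share their tails. In a circuit, the places where one can leave a best derivation form a tree, possibly of exponential size. After deviating at one of them, we must also remember all branches that are still open. The following form avoids both difficulties.

A weighted grammar is in \emph{spine normal form} if the following hold:
\begin{itemize}
\item Each nonterminal $X$ has one \emph{default rule}. It has weight $0$ and the form $X\to u$ or $X\to uYv$, with $u,v\in\Omega^*$. In the first case $X$ is called \emph{plain}. The default rules form no cycle.
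\item Each nonterminal $X$ has at most one other rule, its \emph{detour}. It has weight $c(X)\ge0$ and the form $X\to Y$, $X\to Y\underline{Z}$ or $X\to\underline{Z}Y$. We call $Y$ \emph{active} and the underlined $Z$ \emph{pending}.
\item Every pending nonterminal is plain and has a detour.
\end{itemize}
The \emph{spine} of $X$ is the sequence of nonterminals met by following default rules from $X$, starting with $X$ itself. Strings in rules are stored in shared form, with constant-time concatenation (Appendix~\ref{apx:handles}).

To reach this form, we give each gate $g$ a best derivation $\beta(g)$, with weight $\mu(g)$ and output $y(g)$. We also compute the gap $\sigma(g)\in[0,\infty]$ between the best and second-best derivations. A leaf has $\sigma(g)=\infty$. For any other gate we name its inputs $a$ and $b$, and call $a$ the \emph{main} input:
\begin{itemize}
\item At a union, we choose the names so that $\mu(a)\le\mu(b)$, and write $\delta=\mu(b)-\mu(a)$. The derivation $\beta(g)$ chooses $a$ and $\beta(a)$. Thus $\mu(g)=\mu(a)$ and $\sigma(g)=\min(\sigma(a),\delta)$.
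\item At a product, we choose the names so that $\sigma(a)\le\sigma(b)$. The derivation $\beta(g)$ consists of $\beta(a)$ and $\beta(b)$. Thus $\mu(g)=\mu(a)+\mu(b)$ and $\sigma(g)=\sigma(a)$.
\end{itemize}
The grammar has a nonterminal $g$ for every gate. If $\sigma(g)<\infty$, it also has a nonterminal $g^+$, which stands for $\Der(g)\setminus\{\beta(g)\}$. The rules are as follows, where detours of infinite weight are omitted.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
Gate $g$ & Default rule & Detour & Weight of detour\\\hline
any gate & $g\to y(g)$ & $g\to g^+$ & $\sigma(g)$\\
union, $\sigma(a)\le\delta$ & $g^+\to a^+$ & $g^+\to b$ & $\delta-\sigma(a)$\\
union, $\sigma(a)>\delta$ & $g^+\to b$ & $g^+\to a^+$ & $\sigma(a)-\delta$\\
product, $a$ on the left & $g^+\to a^+\,y(b)$ & $g^+\to\underline{a}\,b^+$ & $\sigma(b)-\sigma(a)$\\
product, $a$ on the right & $g^+\to y(b)\,a^+$ & $g^+\to b^+\,\underline{a}$ & $\sigma(b)-\sigma(a)$
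\end{tabular}
\end{center}

The product rows contain the main idea. A derivation other than $\beta(g)$ either changes $a$ alone, or changes $b$ and leaves $a$ free. Only the second case branches. Because $\sigma(a)\le\sigma(b)$, the first case contains a second-best derivation, so it can serve as the default. Branching is thereby confined to detours, and each detour opens at most one new branch.

\begin{proposition}\label{prp:snf}
This grammar is in spine normal form. For each gate $g$, there is a bijection from $\Der(g)$ to the parse trees of the nonterminal $g$ that preserves outputs and subtracts $\mu(g)$ from weights.
\end{proposition}

The proof is in Appendix~\ref{apx:snf}. The rules for $g$ and $g^+$ depend only on the values $\mu$, $\sigma$ and $y$ at the inputs of $g$, so they take constant time to build.

With each nonterminal $X$ we also store a selectable stack $\Spine(X)$. It holds the nonterminals $W$ on the spine of $X$ that have a detour, with keys $c(W)$. To build it, start from $\Spine(Y)$ if the default rule is $X\to uYv$, and from the empty stack if $X$ is plain. Then push $X$ if it has a detour. By Lemma~\ref{lem:stack}, this too takes constant time per gate.

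\paragraph{Selection algorithm}
Fix a gate $g$. We generate its parse trees in a fixed order, by keeping the nonterminal occurrences of the sentential form in a list, the \emph{agenda}. Initially the agenda contains only $g$. A \emph{step} rewrites the first occurrence of the agenda by one of its rules. The nonterminals of the right-hand side take its place at the front of the agenda, the active one before the pending one. As with leftmost derivations, parse trees are in bijection with the sequences of steps that empty the agenda.

Call a sequence of steps a \emph{node} if it is empty or ends with a detour. Every node can be completed by default steps in exactly one way, since default rules form no cycle. Conversely, every complete sequence arises from exactly one node, found by cutting after its last detour. Hence the nodes are in bijection with $\Der(g)$. We give a node the weight of its derivation, which is $\mu(g)$ plus the weights of its detours. The \emph{parent} of a nonempty node is its longest proper prefix that is a node. Detours have nonnegative weight, so this defines a heap-ordered tree $\mathcal T_g$.

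The algorithm rests on the following description of this tree.

\begin{principle}\label{pri}
The agenda of every node has the form $X,Z_r,\dots,Z_1$, where $r\ge0$ and the $Z_i$ are pending occurrences. Let $P$ be the stack of the $Z_i$, with $Z_r$ on top and keys $c(Z_i)$. Then the node has exactly one child for each cell of $\Spine(X)$ and one for each cell of $P$. The weight of that child is the weight of the node plus the key of the cell.
\end{principle}

We check this by induction from the root, whose agenda is $g$. Suppose that a node has an agenda of this form, and apply default steps. The occurrences that reach the front are first the spine of $X$, and then $Z_r,\dots,Z_1$. Nothing else appears, because each $Z_i$ is plain and vanishes in one step. A child is obtained by stopping at one of these occurrences $W$ and applying its detour, which adds $c(W)$ to the weight. The occurrences that have a detour are exactly the cells of the two stacks. The agenda of the child consists of the active nonterminal of the detour, then its pending nonterminal if there is one, and then the $Z_i$ that have not yet reached the front. This is again of the required form.

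We therefore represent a node by the triple $(w,X,P)$, where $w$ is its weight and $P$ is a selectable stack. The root has $w=\mu(g)$, $X=g$ and the empty stack. Algorithm~\ref{alg:child} builds a child in constant time.

\begin{algorithm}[t]
\caption{Given a node $(w,X,P)$ and a cell $z$ taken from $\Spine(X)$ or from $P$, build the corresponding child.}\label{alg:child}
\begin{algorithmic}[1]
\State $W\gets$ the nonterminal stored in $z$
\If{$z$ was taken from $\Spine(X)$}
  \State $P'\gets P$
\Else
  \State $P'\gets$ the stack beneath $z$
\EndIf
\State $Y\gets$ the active nonterminal of the detour of $W$
\If{the detour of $W$ has a pending nonterminal $Z$}
  \State $P'\gets\push(P',Z,c(Z))$
\EndIf
\State\Return $(w+c(W),\,Y,\,P')$
\end{algorithmic}
\end{algorithm}

Order the children of a node by key, then by the stack they come from, then by position in that stack. To build the first $j$ children, we call $\smallest(\Spine(X),j)$ and $\smallest(P,j)$, select the first $j$ of these at most $2j$ cells, and run Algorithm~\ref{alg:child} on each. This takes time $O(j)$, so $\mathcal T_g$ is selectable.

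\paragraph{Handles}
It remains to print outputs. Replaying the steps of a node would be too slow, as most steps may produce no letter. Instead, we keep the text on both sides of $X$ in persistent lists from which empty strings are left out. Appendix~\ref{apx:handles} shows:

\begin{lemma}\label{lem:handles}
With constant additional time per nonterminal and per call to Algorithm~\ref{alg:child}, every node that is built can be given a handle for its derivation.
\end{lemma}

We can now apply Lemmas~\ref{lem:select} and~\ref{lem:sorted} to $\mathcal T_g$. In the latter we take $q=2m$, as there are at most $2m$ detours. The work done for a gate does not depend on later gates and does not invalidate earlier ones. So the circuit can be supplied one gate at a time, and we have proved:

\begin{theorem}\label{thm:main}
There is a fully persistent data structure that maintains an acyclic circuit with arbitrary real weights and supports the following operations:
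\begin{itemize}
\item create a leaf, or the union or product of two existing gates, in time $O(1)$;
\item return handles for the $k$ lightest derivations of any gate in time $O(k)$;
\item perform ranked enumeration for any gate, with delay $O(|\out(D)|+\log\min(i,m))$ for the $i$-th derivation $D$, where $m$ is the number of gates.
\end{itemize}
In particular, the $k$-best problem for acyclic circuits can be solved in time $O(m+k)$.
\end{theorem}

As in~\cite{AJMR22}, we may add a special value for the empty set, which is neutral for union and absorbing for product.

\paragraph{Lower bounds}
The bound $O(m+k)$ is the size of the input plus the size of the answer. The logarithm in the delay is needed as well, by the usual reduction from sorting. Consider a union of $N$ leaves, which has $2N-1$ gates. To list its $k\le N$ lightest derivations in order, an algorithm must read all the weights. It must also tell apart at least $k!$ answers, and each comparison has at most three outcomes. Hence:

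\begin{proposition}
For $k\le m/2$, an algorithm that only adds, subtracts and compares weights needs time $\Omega(m+k\log k)$ to list the $k$ lightest derivations in order, even if all outputs have length $1$.
\end{proposition}

\section{Recursive Grammars}\label{sec:cyclic}

So far the circuit has been acyclic. With cycles, a gate can have infinitely many derivations, just as a graph can have infinitely many walks. We show that the only additional cost is that of finding the best ones.

\paragraph{Solved circuits}
Suppose that a main input has been designated at every union. The \emph{skeleton} is the directed graph with an edge from each union to its main input, and from each product to both inputs. If the skeleton is acyclic, the formulas of Section~\ref{sec:acyclic} define $\beta$ and $\mu$ by induction along it. We call the circuit \emph{solved} if its skeleton is acyclic and $\mu(a)\le\mu(b)$ holds at every union with main input $a$ and other input $b$.

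Spine normal form forbids cycles of default rules, but it allows cycles through detours. For this reason the algorithm carries over (Appendix~\ref{apx:cyclic}):

\begin{proposition}\label{prp:solved}
A solved circuit of size $m$ can be preprocessed in time $O(m)$ so that both kinds of queries in Theorem~\ref{thm:main} are answered within the same bounds.
\end{proposition}

\paragraph{Nonnegative weights}
For a grammar with nonnegative weights, best parse trees are found by Knuth's generalization of Dijkstra's algorithm~\cite{Knu77}. The order in which it finalizes the nonterminals yields a solved circuit, and we obtain:

\begin{theorem}\label{thm:cyclic}
A grammar of size $m$ with $n$ nonterminals and nonnegative weights can be preprocessed in time $O(m+n\log n)$. Afterwards, handles for the $k$ lightest parse trees of any nonterminal can be found in time $O(k)$, and ranked enumeration has delay $O(|s|+\log\min(i,m))$ for the $i$-th output $s$.
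\end{theorem}

To recover the $k$ shortest walks to a vertex $t$, take a rule $X_u\to eX_v$ for each edge $e=(u,v)$, with the weight of $e$, and a rule $X_t\to\eps$ of weight $0$.

\section{Application: Parsing and Tree Decompositions}\label{sec:apps}

To apply Theorem~\ref{thm:main}, we run an existing dynamic program with gates in place of numbers. The only thing to check is that each solution has exactly one derivation. All results below return handles, and come with the ranked enumeration bound of the theorem.

\paragraph{Parsing}
Let $G$ be a weighted grammar in Chomsky normal form, and consider a string of length $n$. The CYK algorithm has a cell for each nonterminal and each factor of the string. This cell is the union, over the applicable rules and split points, of the product of a leaf for the rule with the cells for its right-hand side. The leaf has the name and the weight of the rule. Derivations are then exactly parse trees, and the output lists the rules in preorder. The circuit has $O(|G|\,n^3)$ gates.

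\begin{corollary}
The $k$ best parse trees of a string of length $n$ for a weighted grammar $G$ in Chomsky normal form can be found in time $O(|G|\,n^3+k)$.
\end{corollary}

The bound of~\cite{HC05} for this problem is $O(|G|\,n^3+nk\log k)$. The same substitution applies to the preprocessing of~\cite{AJMR22} for unambiguous annotated grammars. If each pair of an annotation and a position has a weight, the $k$ best annotations cost $O(k)$ time on top of that preprocessing.

\paragraph{Interval recurrences}
Consider a simple polygon with vertices $1,\dots,n$ and weighted diagonals. A triangulation of the part spanned by the vertices $i,\dots,j$ is determined by the apex $\ell$ of the triangle on $(i,j)$, together with triangulations of the parts $i,\dots,\ell$ and $\ell,\dots,j$. This gives the classical recurrence~\cite{Kli80}, which has size $O(n^3)$ and one derivation per triangulation. Likewise, a binary search tree is determined by its root and its two subtrees, and the evaluation order of a matrix chain by its last multiplication and the orders on both sides.

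\begin{corollary}
The $k$ lightest triangulations of a simple $n$-gon can be found in time $O(n^3+k)$. The same holds for the $k$ best binary search trees on $n$ keys, and for the $k$ best ways to parenthesize a product of $n$ matrices.
\end{corollary}

\paragraph{Bounded treewidth}
Let $\varphi(X_1,\dots,X_r)$ be an MSO formula on graphs whose variables range over vertices, edges, and sets of these. Suppose that each vertex or edge $x$ has real weights $w_1(x),\dots,w_r(x)$. A \emph{solution} is a tuple $S=(S_1,\dots,S_r)$ of sets that satisfies $\varphi$. Its weight is $\sum_j\sum_{x\in S_j}w_j(x)$, and its size is $|S|=\sum_j|S_j|$. A deterministic tree automaton for $\varphi$ gives a circuit of linear size with one derivation per solution (Appendix~\ref{apx:mso}).

\begin{theorem}\label{thm:mso}
Fix $\varphi$ and a bound on the treewidth. Given a weighted simple graph or digraph with $n$ vertices, after preprocessing in time $O(n)$, the $k$ lightest solutions can be found in time $O(k)$, and each solution $S$ can be printed in time $O(1+|S|)$. Ranked enumeration has delay $O(|S|+\log\min(i,n))$ for the $i$-th solution $S$.
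\end{theorem}

This improves the $O(n+k\log n)$ bound of~\cite{EK17} to the optimal $O(n+k)$. It covers, on graphs of bounded treewidth, the $k$ shortest simple paths and the $k$ best spanning trees, perfect matchings and traveling salesperson tours. For sums of weights, it also extends the delay bound of~\cite{ABCM24} to free set variables, and the deterministic delay bound of~\cite{GMS24} from words to trees.

\section{Conclusions and Future Work}

We have shown that, once a dynamic program over $(\min,+)$ has been solved, each further solution costs constant time, whether solutions are paths or trees. The proof follows the design of~\cite{AJMR22}: the dynamic program is left as it is, and its values are replaced by persistent sets with constant-time operations.

Two questions remain. Our algorithm relies on differences of weights, and we do not know whether its bounds hold for ranking functions that are only monotone. It also pays for the whole recurrence, whereas some problems, such as optimal search trees, can be solved faster by skipping candidates that cannot be optimal. It would be interesting to know when such speedups can be combined with constant time per solution.

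\appendix

\section{Proofs of Section~\ref{sec:tools}}\label{apx:tools}

\subsection{Proof of Lemma~\ref{lem:stack}}

The proof uses the classical method of spreading expensive computations over later updates~\cite{Ove83,Oka98}. The cells form a tree in which the parent of a cell is the cell beneath it. The root is a sentinel that stands for the empty stack. Each cell $v$ stores its depth $d(v)$, and the sentinel has depth $0$. We write $S(v)$ for the set of the $d(v)$ cells of the stack with top $v$.

\paragraph{Tasks}
A \emph{task} is a pair $(u,t)$ with $t\ge0$ such that $d(u)$ is a positive multiple of $4^t$. It computes a record with three fields:
\begin{itemize}
\item the ancestor $A_t(u)$ of $u$ at depth $d(u)-4^t$;
\item a leftist heap $K_t(u)$ on the $4^t$ cells of $S(u)\setminus S(A_t(u))$;
\item a list $T_t(u)$ of the $2^t$ smallest cells of $S(u)$.
\end{itemize}
For the sentinel, all lists $T_t$ are empty. The records of $u$ are kept in a list at $u$, so the one of level $t$ is reached in time $O(t+1)$.

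Task $(u,0)$ takes constant time, given the list $T_0$ of the parent. For $t\ge1$, put $u_0=u$ and $u_{i+1}=A_{t-1}(u_i)$ for $0\le i\le3$. Then $A_t(u)=u_4$, and $K_t(u)$ is obtained in time $O(t)$ by merging $K_{t-1}(u_0),\dots,K_{t-1}(u_3)$. To get $T_t(u)$, we find the $2^t$ smallest cells of $K_t(u)$ by Theorem~\ref{thm:fred}, add the cells of $T_t(u_4)$, and keep the $2^t$ smallest.

Hence, for some integer constant $b$, task $(u,t)$ takes at most $b\,2^t$ instructions, including the test of whether $(u,t+1)$ is a task. Its \emph{prerequisites} are the tasks whose records it reads. For $t\ge1$ these are $(u_i,t-1)$ for $0\le i\le3$, and $(u_4,t)$ unless $u_4$ is the sentinel.

\paragraph{Pushing}
The \emph{job} of $u$ runs the tasks of $u$ by increasing level. It is a suspended process whose state is stored at $u$, and it can be advanced one instruction at a time. Each cell $v$ also stores an immutable linked list $J(v)$ of cells, which is empty for the sentinel.

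To push a new cell $v$, let $J$ be $v$ followed by the list of its parent, and perform $2b+1$ \emph{rounds}. A round does nothing if $J$ is empty. Otherwise it looks at the job of the first cell of $J$. If that job is finished, it replaces $J$ by its tail, and if not, it executes one instruction of the job. After the last round we set $J(v)=J$.

A push takes constant time and changes no finished record. The list $J(v)$ consists of cells of $S(v)$ by decreasing depth, and it contains every cell of $S(v)$ whose job is unfinished. We claim the following.
\begin{quote}
$(*)$ Once $v$ has been pushed, every task $(u,t)$ with $u\in S(v)$ and $d(v)-d(u)\ge4^t-1$ is finished.
\end{quote}

We use induction on the sequence of all pushes. First, any task $(u,t)$ that is advanced during the push of $v$ has its prerequisites finished. Indeed, the parent of $u$ is the sentinel or was pushed before $v$, so $(*)$ holds for it. This settles the case $t=0$. For $t\ge1$, the cells $u_1,u_2,u_3$ are at distance at least $4^{t-1}-1$ from this parent, and $u_4$ is at distance $4^t-1$. The remaining prerequisite $(u,t-1)$ comes earlier in the same job.

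Now let $(u,t)$ be as in $(*)$. If $d(v)-d(u)>4^t-1$, the claim for the parent of $v$ applies. Otherwise, let $Q$ be the path of $4^t$ cells from $u$ to $v$, and suppose that $(u,t)$ is still unfinished. Consider the $(2b+1)4^t$ rounds of the pushes of the cells of $Q$. In each of them $u$ belongs to $J$, so the first cell of $J$ lies in $Q$. At most $4^t$ of these rounds remove a cell, because each push along $Q$ starts from the list left by the previous one.

Every other round executes a new instruction of a task $(u',r)$ with $u'\in Q$ and $r\le t$. For $u'=u$, the bound on $r$ holds because $(u,t)$ is unfinished. For $u'\neq u$, it holds because $4^t$ does not divide $d(u')$. Exactly $4^{t-r}$ cells of $Q$ have depth divisible by $4^r$. Therefore
\[
(2b+1)\,4^t\ \le\ 4^t+\sum_{r=0}^{t}4^{t-r}\,b\,2^r\ <\ (2b+1)\,4^t ,
\]
a contradiction. Pushes in other branches of the tree may advance the same jobs, but this only leaves fewer instructions to execute. This proves $(*)$.

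\paragraph{Selecting}
To answer $\smallest(v,j)$, let $t=\lceil\log_2j\rceil$ and start with $u=v$. We run phases $r=0,\dots,t-1$. Phase $r$ ends as soon as $u$ is the sentinel, or $4^{r+1}$ divides $d(u)$ and $d(v)-d(u)\ge4^{r+1}$. Until then, it collects the heap $K_r(u)$ and replaces $u$ by $A_r(u)$.

Throughout phase $r$, either $u$ is the sentinel, or $4^r$ divides $d(u)$ and $d(v)-d(u)\ge4^r-1$. So the records that we read exist by $(*)$, and for the same reason $T_t(u)$ exists at the end. A phase makes at most seven moves: four ensure the distance condition, and at most three more ensure divisibility. The walk thus takes time $O(t^2+1)=O(j)$. It collects $h\le7t$ heaps, which partition $S(v)\setminus S(u)$.

Attach these heaps to a path of $h$ auxiliary nodes with key $-\infty$. Selecting $j+h$ nodes by Theorem~\ref{thm:fred} and discarding the auxiliary ones gives the $j$ smallest cells of $S(v)\setminus S(u)$. The list $T_t(u)$ has fewer than $2j$ cells and contains the $j$ smallest cells of $S(u)$. One more linear-time selection gives the answer, in total time $O(j)$.\qed

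\subsection{Proof of Lemma~\ref{lem:select}}

Let $\mathcal T$ be the selectable tree, and call its nodes \emph{real}. For a node $\nu$ and $t\ge0$, the \emph{group} $G_t(\nu)$ consists of the children of $\nu$ with ranks $2^t,\dots,2^{t+1}-1$. It is \emph{full} if it has $2^t$ members. Such layers of growing size are also used in~\cite{Ser21}. We can build $G_t(\nu)$ in time $O(2^t)$, by asking for the first $2^{t+1}-1$ children and discarding the first $2^t-1$.

\paragraph{Reducing the degree}
We define a tree $\mathcal T^*$ with the same root. Arrange each nonempty group as a binary heap, which takes linear time. Make the single member of $G_0(\nu)$, if any, a child of $\nu$. If $G_t(\nu)$ is full, attach to its last member $z$ a path of $2^t$ \emph{dummy} nodes with the weight of $z$. If $G_{t+1}(\nu)$ is nonempty, make the root of its heap the child of the last dummy.

The tree $\mathcal T^*$ is heap-ordered, has degree at most $4$, and contains every real node once. We build it on demand and expand no node twice. An expansion takes constant time, except at the last dummy of a path of $2^t$ dummies, where it builds the next group in time $O(2^t)$. At that point the whole path has been expanded. Hence any $N$ expansions take time $O(N)$.

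\paragraph{Selecting}
Use Theorem~\ref{thm:fred} to find the set $S$ of the $2k$ lightest nodes of $\mathcal T^*$. This takes time $O(k)$. Let $M$ consist of the root and the members of all groups built so far, so that $|M|=O(k)$. We return the $k$ lightest nodes of $M$.

If $|S|<2k$, then $M$ contains all real nodes and the answer is correct. Otherwise, let $\tau$ be the largest weight in $S$. Real nodes outside $M$ are outside $S$, so they weigh at least $\tau$. It therefore suffices to find $k$ nodes of weight at most $\tau$ in $M$. This is immediate if $S$ contains $k$ real nodes. If not, $S$ contains more than $k$ dummies. Map the $p$-th dummy below a group to the $p$-th member of that group. This map is injective, and it sends the dummies of $S$ to nodes of $M$ of weight at most $\tau$.\qed

\subsection{Proof of Lemma~\ref{lem:sorted}}

Put $\lambda(i)=\lceil\log_2(\min(i,q)+1)\rceil$. We first produce the $i$ lightest nodes in total time $O(i\,\lambda(i))$, for all $i$ simultaneously, and then even out the delay.

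\paragraph{Best-first search}
List the children of each node by concatenating its groups $G_0,G_1,\dots$, each sorted by weight. We keep a set of candidates, initially the root. We repeatedly extract a lightest candidate $\nu$, and insert its first child and its next sibling if they exist. Every node other than the root is inserted by exactly one node, which is no heavier. So the first $i$ extracted nodes are the $i$ lightest.

A group $G_t(\nu)$ is built and sorted when it is first needed. By then $\nu$ and $2^t-1$ of its children have been extracted. During the first $i$ extractions, each group that we build thus has $2^t\le i$, and these values $2^t$ sum to $O(i)$. The members of a group have at most $q$ distinct weights. With a balanced search tree on the distinct weights, the group is sorted in time $O(2^t\lambda(i))$. The total cost of the groups is $O(i\,\lambda(i))$.

\paragraph{Storing the candidates}
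We use one queue per increment, as in~\cite{OMSW10}. A candidate inserted on extraction of $\nu$ is heavier than $\nu$ by some $\Delta\ge0$. This $\Delta$ is one of the $q$ parent--child differences or a difference of two of them, so it takes at most $q+q^2$ values. We append the candidate to a first-in first-out queue for $\Delta$. Nodes are extracted by nondecreasing weight, so every queue is sorted.

One balanced search tree finds the queue of a given $\Delta$, and another holds the heads of the nonempty queues. After $i$ extractions both have $O(\min(i,q^2))$ entries. Each operation on the candidates therefore costs $O(\lambda(i))$.

\paragraph{Bounding the delay}
For some constant $C$, the search needs at most $C\,i\,\lambda(i)$ instructions to extract $i$ nodes and to learn whether any remain. We buffer its results, which is a standard device~\cite{CK21}. Before the $i$-th output, we run $4C\lambda(i)$ further instructions of the search, and then release the oldest buffered node. That node exists, unless the tree is exhausted, because
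\[
\sum_{j\le i}4C\lambda(j)\ \ge\ 4C\cdot\frac i2\cdot\lambda(\lceil i/2\rceil)\ \ge\ C\,i\,\lambda(i).
\]
The last step uses $\lambda(\lceil i/2\rceil)\ge\max(1,\lambda(i)-1)\ge\lambda(i)/2$.\qed

\section{Proofs of Section~\ref{sec:acyclic}}

\subsection{Proof of Proposition~\ref{prp:snf}}\label{apx:snf}

We prove the statement for all solved circuits, as defined in Section~\ref{sec:cyclic}. An acyclic circuit with the main inputs of Section~\ref{sec:acyclic} is solved.

\paragraph{Shape of the rules}
At each union $\delta\ge0$, so $\sigma\ge0$ at all gates. All detour weights are then nonnegative, by the case distinction at unions and by the choice of $a$ at products. A default rule leads from $g^+$ either to a plain nonterminal, or to $a^+$ where $(g,a)$ is an edge of the skeleton. So default rules form no cycle. A pending nonterminal is the main input $a$ of a product $g$ with $\sigma(a)=\sigma(g)<\infty$. It is plain and has the detour $a\to a^+$.

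\paragraph{The bijection}
For every gate put $\Der(g^+)=\Der(g)\setminus\{\beta(g)\}$. This set is nonempty exactly when $\sigma(g)<\infty$. Indeed, both conditions fail at a leaf, both hold at a union, and at a product the equivalence follows by induction along the skeleton. The definition of derivations gives the disjoint decompositions
\begin{align*}
\Der(g)&=\{\beta(g)\}\ \sqcup\ \Der(g^+) &&\text{for every gate,}\\
\Der(g^+)&\cong\Der(a^+)\ \sqcup\ \Der(b) &&\text{for a union,}\\
\Der(g^+)&\cong\bigl(\Der(a^+)\times\{\beta(b)\}\bigr)\ \sqcup\ \bigl(\Der(a)\times\Der(b^+)\bigr) &&\text{for a product.}
\end{align*}
The nonempty parts correspond exactly to the rules that are not omitted. So an element of $\Der(X)$ amounts to a rule for $X$ together with an element of $\Der(Y)$ for each nonterminal occurrence $Y$ on its right-hand side.

Read bottom-up, this correspondence turns a parse tree into a derivation. Read top-down, it turns a derivation into a parse tree. The latter process terminates, because every rule passes to proper subderivations except $g\to g^+$, and rules of that kind cannot follow one another. The two maps are mutually inverse. They preserve outputs, since each rule lists its parts in the order of the inputs and $y(h)=\out(\beta(h))$ for every gate $h$.

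\paragraph{Weights}
Put $\mu(g^+)=\mu(g)+\sigma(g)$. Define the value of a right-hand side as the sum of $\mu(Y)$ over its nonterminals $Y$, plus $\mu(h)$ if it contains the string $y(h)$. In each row of the table, the weight of a rule for $X$ is the value of its right-hand side minus $\mu(X)$. For instance, the detour of a product has weight
\[
\mu(a)+\mu(b^+)-\mu(g^+)=\sigma(b)-\sigma(a).
\]
When we sum over a parse tree of $g$, the terms of all nonterminal occurrences below the root cancel. What remains is the sum of $\mu(h)$ over the strings $y(h)$ used, minus $\mu(g)$. The corresponding subderivations $\beta(h)$ partition the leaves of the derivation, so this is its weight minus $\mu(g)$.\qed

\subsection{Proof of Lemma~\ref{lem:handles}}\label{apx:handles}

\paragraph{Ropes}
We store strings in a variant of ropes~\cite{BAP95}. A \emph{chain} is an immutable linked list of nonempty ropes, and $\nil$ is the empty chain. A \emph{tail} of a chain is obtained by following zero or more links. The operation $\add(p,\rho)$ returns $p$ if the rope $\rho$ is empty, and otherwise returns $p$ with $\rho$ put in front.

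Let $q$ be a tail of $p$, and let $\rho_1,\dots,\rho_s$ be the ropes of $p$ that precede $q$, front first. We write
\[
\rdown(p,q)=\rho_1\cdots\rho_s\qquad\text{and}\qquad\rup(p,q)=\rho_s\cdots\rho_1 .
\]
A \emph{rope} is the empty rope, a letter, or a record consisting of $p$, $q$ and a direction, with $s\ge2$. A rope for $\rdown(p,q)$ or $\rup(p,q)$ is built in constant time: we return the empty rope if $s=0$, the rope $\rho_1$ if $s=1$, and a new record otherwise. Concatenation is the special case of a chain with at most two entries.

When a nonempty rope is unfolded into a tree, every leaf is a letter and every inner node has at least two children. The tree therefore has size linear in the length of the string. The children of a node can be listed in either direction in time linear in their number. So a rope is printed in time linear in its length.

\paragraph{Spines}
For each nonterminal $X$ we store a rope $y(X)$ for the string that it derives by default rules, and two chains $\ell(X)$ and $r(X)$. If the default rule is $X\to u$, then $y(X)=u$ and both chains are $\nil$. If it is $X\to uYv$, then
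\[
y(X)=u\,y(Y)\,v,\qquad \ell(X)=\add(\ell(Y),u),\qquad r(X)=\add(r(Y),v).
\]
This takes constant time. If $W$ is on the spine of $X$, default rules rewrite $X$ into $u_{X,W}\,W\,v_{X,W}$, where
\[
u_{X,W}=\rdown(\ell(X),\ell(W))\qquad\text{and}\qquad v_{X,W}=\rup(r(X),r(W)).
\]

\paragraph{The invariant}
We add two chains $L$ and $R$ to each node $(w,X,P)$. The \emph{focus} of its sentential form is the occurrence at the front of the agenda. We \emph{read} a part of the sentential form by replacing each pending occurrence $Z$ with $y(Z)$. We maintain the following.
\begin{enumerate}
\item The part to the left of the focus reads $\rup(L,\nil)$, and the part to its right reads $\rdown(R,\nil)$.
\item The cell of a pending occurrence $Z$ records on which side of the focus $Z$ lies, and two chains $p$ and $q=\add(p,y(Z))$. If $Z$ is on the left, then $q$ is a tail of $L$ and the part to the left of $Z$ reads $\rup(p,\nil)$. If $Z$ is on the right, then $q$ is a tail of $R$ and the part to the right of $Z$ reads $\rdown(p,\nil)$.
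\item If $Z'$ is beneath $Z$ in $P$ and lies on the same side, then $Z'$ is farther from the focus, and the chain $q$ of $Z'$ is a tail of the chain $p$ of $Z$.
\end{enumerate}
By the first two conditions, the part strictly between $Z$ and the focus reads $\rup(L,q)$ if $Z$ is on the left, and $\rdown(R,q)$ if $Z$ is on the right. At the root we take $L=R=\nil$.

\paragraph{Building a child}
The default steps that lead to a child move the focus from $X$ to $W$. There are three cases, and in each the right-hand sides refer to the old chains.
\begin{itemize}
\item If $W$ comes from $\Spine(X)$, set $L\gets\add(L,u_{X,W})$ and $R\gets\add(R,v_{X,W})$.
\item If $W$ is a pending occurrence on the left, with chains $p$ and $q$, set $L\gets p$ and $R\gets\add(\add(R,y(X)),\rup(L,q))$.
\item If $W$ is a pending occurrence on the right, with chains $p$ and $q$, set $R\gets p$ and $L\gets\add(\add(L,y(X)),\rdown(R,q))$.
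\end{itemize}
In the first case the invariant is preserved because both chains only grow. In the other two cases, the default steps replace $X$ and the occurrences above $W$ in $P$ by their strings $y$, so condition~1 holds for the new focus. Only the cells beneath $W$ remain. By condition~3, those on the side of $W$ stay on that side, and their chains are tails of $p$. On the opposite side the chain only grows. So conditions~2 and~3 hold as well.

We then apply the detour of $W$, whose active nonterminal becomes the focus. If the detour has a pending nonterminal $Z$ on the left, we store this side, $p=L$ and $q=\add(L,y(Z))$ in the new cell, and set $L\gets q$. If $Z$ is on the right, we do the same with $R$. The new occurrence is adjacent to the focus, so all three conditions are preserved.

All of this takes constant time. The derivation of a node is its completion by default steps, so its output is $\rup(L,\nil)\;y(X)\;\rdown(R,\nil)$. A rope for this string, together with $w$, is the required handle.\qed

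\section{Proofs of Section~\ref{sec:cyclic}}\label{apx:cyclic}

\subsection{Proof of Proposition~\ref{prp:solved}}

Sort the gates so that each comes after its successors in the skeleton. A first pass computes $\mu$ and $y$, which determines $\delta$ at every union. A second pass computes $\sigma$ and the main inputs of the products. We then build the rules, the stacks $\Spine$, and the data of Appendix~\ref{apx:handles}, first for all nonterminals $g$ and then for the nonterminals $g^+$ in sorted order. In this way the target of each default rule is treated before its source. The total time is $O(m)$.

Proposition~\ref{prp:snf} was proved for solved circuits. The rest of Section~\ref{sec:acyclic} uses only spine normal form. The tree $\mathcal T_g$ may now be infinite, but each node still has finitely many children, so Lemmas~\ref{lem:select} and~\ref{lem:sorted} apply.\qed

\subsection{Proof of Theorem~\ref{thm:cyclic}}

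We use the following known result~\cite{Knu77,FT87}; see also~\cite{Gra15}. With Fibonacci heaps, Knuth's algorithm runs in time $O(m+n\log n)$. It finds the nonterminals that have a parse tree, their minimum weights, and an order on them. It also selects for each of them the top rule of a lightest parse tree, in such a way that this rule contains only earlier nonterminals on its right-hand side.

Delete the other nonterminals and all rules that mention them, and translate the grammar into a circuit as in Section~\ref{sec:model}. If $X$ has a single rule, its gate is the gate of that rule. Otherwise its gate is a union whose main input is the gate of the selected rule, and whose other input is a tree of unions over the remaining rules. At each union of that tree, the main input is one with the smaller minimum weight. These minimum weights follow in linear time from those of the nonterminals.

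Every cycle of the circuit passes through the gate of a nonterminal. From such a gate, the skeleton leads only through the selected rule, to leaves and to gates of earlier nonterminals. So the skeleton is acyclic. By induction along it, $\mu(g)$ is the minimum weight of a derivation of $g$, for every gate $g$. Hence $\mu(a)\le\mu(b)$ at every union. The circuit is solved and has size $O(m)$, and Proposition~\ref{prp:solved} applies.\qed

\section{Proofs of Section~\ref{sec:apps}}\label{apx:mso}

\subsection{Proof of Theorem~\ref{thm:mso}}

We use the standard translation of MSO on graphs of bounded treewidth into tree automata~\cite{ALS91,CM93}, together with the linear-time computation of tree decompositions~\cite{Bod96}. They give the following. In time $O(n)$, the graph can be encoded as a full binary tree $T$ over a fixed alphabet, in which every vertex and edge is represented by a leaf of its own. A \emph{marking} assigns a subset of $\{1,\dots,r\}$ to each of these leaves, and the empty set to all other leaves. It describes the tuple in which $S_j$ contains the vertices and edges whose mark contains $j$. There is a deterministic bottom-up tree automaton, depending only on $\varphi$ and the treewidth bound, that accepts a marking of $T$ exactly when it describes a solution.

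For each node $v$ of $T$ and each state $q$, we build a gate $g_{v,q}$, or the empty set. If $v$ is a leaf, then $g_{v,q}$ is the union of one leaf gate for each allowed mark $I$ that takes the automaton to $q$. This leaf gate has label $\eps$ and weight $0$ if $I=\emptyset$. Otherwise $v$ represents a vertex or edge $x$, and the gate has label $(x,I)$ and weight $\sum_{j\in I}w_j(x)$. If $v$ has children $v_1$ and $v_2$, then $g_{v,q}$ is the union of the products of $g_{v_1,q_1}$ and $g_{v_2,q_2}$, over the pairs $(q_1,q_2)$ that lead to $q$ at $v$. Finally, $g$ is the union of the gates of the root for the accepting states.

The circuit has $O(n)$ gates. The automaton is deterministic, so by induction the derivations of $g_{v,q}$ are in bijection with the markings of the subtree of $v$ that lead to $q$. Hence the derivations of $g$ are in bijection with the solutions. The derivation of a solution $S$ has the weight of $S$, and its output describes $S$ with at most $|S|$ letters. The result now follows from Theorem~\ref{thm:main}.\qed

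\end{document}
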